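\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[The Alexandrov-Fenchel deficit via symmetry]{The Kwong-Wei bound for the Alexandrov-Fenchel deficit via symmetry of mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the identity of Kwong and Wei that bounds the Alexandrov-Fenchel deficit of a closed hypersurface from above. The identity expresses the symmetry of a mixed volume in two of its arguments: the position vector of a parallel hypersurface and its normal component. The proof uses only Stokes' theorem and the expansion of a determinant. We also settle the equality case under the weaker assumption $H_k\ge0$, and deduce Kwong and Wei's exact stability formula for a weighted inequality from the case $k=n$.
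\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Alexandrov-Fenchel inequalities compare the curvature integrals of a convex body, and their deficits measure how far the body is from being round. Kwong and Wei \cite{KW25} found an exact formula for these deficits, which remains valid without convexity and yields a sharp upper bound. In this paper, we obtain their formula by exchanging two arguments of a mixed volume.

We first fix the notation. Let $\Omega\subset\mathbb R^{n+1}$, $n\ge1$, be a bounded domain with smooth boundary $\Sigma$. Write $X$ for the position vector of $\Sigma$, $\nu$ for the outward unit normal, $u=\langle X,\nu\rangle$ for the support function, and $X^T=X-u\nu$. The shape operator $A=d\nu$ has eigenvalues $\kappa=(\kappa_1,\dots,\kappa_n)$, and $H_j=\binom nj^{-1}\sigma_j(\kappa)$, where $\sigma_j$ is the $j$-th elementary symmetric polynomial. The quermassintegrals are normalized by
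\[
I_{-1}=(n+1)|\Omega|=\int_\Sigma u\,d\mu,\qquad I_j=\int_\Sigma H_j\,d\mu\quad(0\le j\le n).
\]
For convex $\Omega$, the Alexandrov-Fenchel inequality \cite[\S7]{Sch} says that the deficit $I_{k-1}^2-I_kI_{k-2}$ is non-negative. When $H_k\ge0$, the distance from $\Omega$ to the ball $B_0(r)$ about the origin is measured in \cite{KW25} by
\[
\delta_{2,k}(\Omega,B_0(r))^2=\int_\Sigma(u-r)^2H_k\,d\mu,
\]
which we take as the definition for every real $r$. With $T_{k-1}$ denoting the Newton tensor (see Section \ref{sec prelim}), the result to be proved is the following.

\begin{theorem}[{Kwong-Wei \cite[Theorem 1.1]{KW25}}]\label{thm main}
Let $1\le k\le n$, and suppose that $H_k\ge0$ on $\Sigma=\partial\Omega$. Then $I_k>0$ and
\begin{equation}\label{eq main}
\frac{I_{k-1}^2-I_kI_{k-2}}{I_k}+\delta_{2,k}\left(\Omega,B_0\left(\frac{I_{k-1}}{I_k}\right)\right)^2
=\frac1{k\binom nk}\int_\Sigma T_{k-1}\circ A(X^T,X^T)\,d\mu.
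\end{equation}
Consequently,
\begin{equation}\label{ineq main}
\frac{I_{k-1}^2-I_kI_{k-2}}{I_k}\le\frac1{k\binom nk}\int_\Sigma T_{k-1}\circ A(X^T,X^T)\,d\mu.
\end{equation}
When $H_k>0$, equality occurs in \eqref{ineq main} exactly for the spheres centered at the origin.
\end{theorem}

The numbers $I_{k-2}$, $I_{k-1}$, $I_k$ are the values $Q(X,X)$, $Q(X,\nu)$, $Q(\nu,\nu)$ of a symmetric bilinear form $Q$ on maps $\Sigma\to\mathbb R^{n+1}$. Let $Y=X-r\nu$, and let $Z=(u-r)\nu$ be its normal component. Our proof is the line
\[
\boxed{\quad Q(Y,Y)=Q(Z,Y)=Q(Y,Z).\quad}
\]
For $r=I_{k-1}/I_k$, the left end gives the deficit in \eqref{eq main}. The right end gives the other two terms, one for each summand in the product rule for $dZ$.

The case $k=n$ also gives the exact remainder in a weighted inequality from \cite[Theorem 1.3]{KW23}. In \cite{KW25} this remainder is found by a separate computation on the unit sphere. Here $\omega_n=|\mathbb S^n|$, and $\delta_2$ is the $L^2(\mathbb S^n)$ distance between support functions.

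\begin{corollary}[{\cite[Theorem 1.3]{KW25}}]\label{cor weight}
If $\Omega$ is convex, then
\[
\int_\Sigma H_n|X|^2\,d\mu-\frac{n+1}{\omega_n}I_{n-1}^2+nI_{n-2}
=(n+1)\,\delta_2\left(\Omega,B_0\left(\frac{I_{n-1}}{\omega_n}\right)\right)^2.
\]
\end{corollary}

\begin{remark}
Let us compare the argument with earlier work.
\begin{itemize}
\item The proof in \cite{KW25} combines the weighted Minkowski formula of Kwong, Lee and Pyo \cite{KLP}, two Hsiung-Minkowski formulas \cite{Hs}, and a formula for the Jensen deficit. For Theorem \ref{thm main} the last ingredient reduces to expanding a square. The substance lies in the weighted formula, which rests on the trace identities for $T_{k-1}$ and on $\operatorname{div}T_{k-1}=0$, a consequence of the Codazzi equation. That method has the advantage of extending to curved ambient spaces.
\item The proof below takes none of these results as input. It never differentiates a curvature, and it uses no connection on $\Sigma$ and no deformation of $\Sigma$. The Newton tensor appears only as the name of a sum in the last line. The one integration by parts is Lemma \ref{lem sym}, which we prove in full. The Euclidean weighted Minkowski formula is another instance of that lemma, namely $Q(X,f\nu)=Q(f\nu,X)$.
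\item The tools are classical. Applying Stokes' theorem to determinants of vector-valued forms is the method of Hopf and Voss \cite{HV}, Hsiung \cite{Hs} and Chern \cite{Ch}. Viewing the deficit as the discriminant of a bilinear form is standard for convex bodies \cite{Sch, SvH}; for $k=n$ see also \cite[\S5]{KW25} and \cite[\S4]{KPW}. What we add is the choice of the pair $(Y,Z)$, for which the symmetry is \eqref{eq main} itself.
\end{itemize}
\end{remark}

Section \ref{sec prelim} introduces mixed volumes of maps, and Section \ref{sec identity} evaluates the two ends of the boxed line. Section \ref{sec bound} deduces Theorem \ref{thm main} and Corollary \ref{cor weight}, and shows that $H_k\ge0$ suffices for the equality case.

\section{Preliminaries}\label{sec prelim}

\subsection{Principal directions}
Orient $\Sigma$ by $\nu$. At a given point, choose orthonormal principal directions $e_1,\dots,e_n$ with $\det(\nu,e_1,\dots,e_n)=1$. Write $\partial_i$ for the derivative along $e_i$, and $x_i=\langle X,e_i\rangle$. Then
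\begin{equation}\label{eq frame}
\partial_iX=e_i,\qquad\partial_i\nu=\kappa_ie_i,\qquad\partial_iu=\kappa_ix_i.
\end{equation}
The Newton tensor is given by $T_{k-1}e_i=\sigma_{k-1}(\kappa|i)e_i$, where $\kappa|i$ is $\kappa$ with $\kappa_i$ omitted. Thus
\begin{equation}\label{eq newton}
T_{k-1}\circ A(X^T,X^T)=\sum_{i=1}^n\sigma_{k-1}(\kappa|i)\,\kappa_ix_i^2.
\end{equation}

\subsection{Mixed volumes of maps}
For arbitrary smooth maps $Y_0,\dots,Y_n:\Sigma\to\mathbb R^{n+1}$, define
\[
V(Y_0,\dots,Y_n)=\frac1{n!}\int_\Sigma\det(Y_0,dY_1,\dots,dY_n).
\]
In a determinant whose columns are vector-valued forms, the entries are multiplied by the wedge product in the order of the columns. The value of the above $n$-form on $(e_1,\dots,e_n)$ is therefore $\sum_{\tau\in S_n}\sgn(\tau)\det(Y_0,\partial_{\tau(1)}Y_1,\dots,\partial_{\tau(n)}Y_n)$. Reordering the columns absorbs the signs, so
\begin{equation}\label{eq average}
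V(Y_0,\dots,Y_n)=\int_\Sigma\frac1{n!}\sum_{\tau\in S_n}\det\left(Y_0,\partial_1Y_{\tau(1)},\dots,\partial_nY_{\tau(n)}\right)d\mu.
\end{equation}
In words, we average over all ways of assigning the $n$ directions to $Y_1,\dots,Y_n$.

\begin{lemma}\label{lem sym}
The multilinear form $V$ is symmetric in all its arguments.
\end{lemma}

\begin{proof}
Symmetry in $Y_1,\dots,Y_n$ is visible in \eqref{eq average}. Symmetry in $Y_0,Y_1$ follows from Stokes' theorem, since
\[
d\det(Y_0,Y_1,dY_2,\dots,dY_n)=\det(Y_0,dY_1,dY_2,\dots,dY_n)-\det(Y_1,dY_0,dY_2,\dots,dY_n).\qedhere
\]
\end{proof}

Let $[j]$ indicate that an argument is repeated $j$ times. For any smooth map $W$ and $0\le j\le n$,
\begin{equation}\label{eq normal}
V(W,\nu[j],X[n-j])=\int_\Sigma\langle W,\nu\rangle H_j\,d\mu.
\end{equation}
Indeed, by \eqref{eq frame} each determinant in \eqref{eq average} equals $\langle W,\nu\rangle\prod_{i\in S}\kappa_i$, where $S$ is the set of $j$ directions assigned to $\nu$, and these products average to $H_j$ at each point. Taking $W=\nu$, and also $W=X$ with $j=0$, we get
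\begin{equation}\label{eq quermass}
I_j=V(\nu[j+1],X[n-j]),\qquad-1\le j\le n.
\end{equation}

\section{An integral identity for three consecutive quermassintegrals}\label{sec identity}

The following identity needs no assumption on the curvature.

\begin{proposition}\label{prop identity}
For $1\le k\le n$ and every $r\in\mathbb R$,
\begin{equation}\label{eq all r}
I_{k-2}-2rI_{k-1}+r^2I_k=\int_\Sigma(u-r)^2H_k\,d\mu-\frac1{k\binom nk}\int_\Sigma T_{k-1}\circ A(X^T,X^T)\,d\mu.
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
Q(\,\cdot\,,\,\cdot\,)=V(\,\cdot\,,\,\cdot\,,\nu[k-1],X[n-k]),\qquad Y=X-r\nu,\qquad Z=(u-r)\nu.
\]
By \eqref{eq normal}, $Q(W,Y)=Q(W,X)-rQ(W,\nu)$ depends on $W$ only through $\langle W,\nu\rangle$. Since $\langle Y,\nu\rangle=\langle Z,\nu\rangle$ and $Q$ is symmetric,
\[
Q(Y,Y)=Q(Z,Y)=Q(Y,Z).
\]
By Lemma \ref{lem sym} and \eqref{eq quermass}, $Q(Y,Y)$ is the left-hand side of \eqref{eq all r}.

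To compute $Q(Y,Z)$, insert
\[
\partial_iZ=(u-r)\,\partial_i\nu+\kappa_ix_i\,\nu
\]
into \eqref{eq average}. As in \eqref{eq normal}, the first summand contributes $(u-r)\langle Y,\nu\rangle H_k=(u-r)^2H_k$ to the integrand. For the second, note that
\[
\det(Y,e_1,\dots,e_{i-1},\nu,e_{i+1},\dots,e_n)=-x_i.
\]
Hence, if the direction $i$ is assigned to $Z$ and a set $S$ of $k-1$ other directions is assigned to $\nu$, the determinant is $-\kappa_ix_i^2\prod_{l\in S}\kappa_l$. Each pair $(i,S)$ arises from $(k-1)!\,(n-k)!$ permutations. By \eqref{eq newton}, the second summand therefore contributes
\[
-\frac{(k-1)!\,(n-k)!}{n!}\sum_{i=1}^n\sigma_{k-1}(\kappa|i)\,\kappa_ix_i^2=-\frac1{k\binom nk}\,T_{k-1}\circ A(X^T,X^T).
\]
So $Q(Y,Z)$ is the right-hand side of \eqref{eq all r}.
\end{proof}

\section{The sharp upper bound and its consequences}\label{sec bound}

\subsection{Hypersurfaces with non-negative $k$-th mean curvature}

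\begin{proof}[Proof of Theorem \ref{thm main}]
All principal curvatures are positive at a point of $\Sigma$ farthest from the origin, so $H_k\ge0$ gives $I_k>0$. Taking $r=I_{k-1}/I_k$ in \eqref{eq all r} gives \eqref{eq main}, and \eqref{ineq main} follows.

Suppose that $H_k>0$. By \eqref{eq main}, equality in \eqref{ineq main} means that $u\equiv r$. At a maximum or minimum point of $|X|^2$ we have $X^T=0$, and then $|X|^2=u^2=r^2$. Thus $|X|$ is constant, and the closed hypersurface $\Sigma$ is a sphere centered at the origin. Conversely, on such a sphere of radius $R$ we have $H_j=R^{-j}$, so $r=R\equiv u$.
\end{proof}

\begin{remark}
The equality statement remains true if we assume only $H_k\ge0$. Suppose that equality holds in \eqref{ineq main}, and let $E\subset\Sigma$ be the open set where $A$ is positive or negative definite. It meets every component of $\Sigma$, at a point of that component farthest from the origin. On $E$ we have $H_k\ne0$, so $u=r$ there. By \eqref{eq frame}, all $x_i$ vanish on $E$, that is, $X=r\nu$. Differentiating gives $rA=\mathrm{Id}$ on $E$, and hence on its closure. So $E$ is also closed, $E=\Sigma$, and $|X|\equiv|r|$.
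\end{remark}

\subsection{Convex hypersurfaces}

\begin{proof}[Proof of Corollary \ref{cor weight}]
The Gauss map of a convex hypersurface pushes $H_n\,d\mu$ forward to the spherical measure. Hence $I_n=\omega_n$ and $\delta_{2,n}=\delta_2$. Write $\delta=\delta_2(\Omega,B_0(I_{n-1}/\omega_n))$. For $k=n$ the sum in \eqref{eq newton} is $H_n|X^T|^2$, so \eqref{eq main} reads
\[
\int_\Sigma H_n|X^T|^2\,d\mu=n\left(\delta^2+\frac{I_{n-1}^2}{\omega_n}-I_{n-2}\right).
\]
By \eqref{eq normal}, Lemma \ref{lem sym} and \eqref{eq quermass}, $\int_\Sigma uH_n\,d\mu=V(X,\nu[n])=I_{n-1}$. Expanding the square in the definition of $\delta_{2,n}$ therefore gives
\[
\int_\Sigma H_nu^2\,d\mu=\delta^2+\frac{I_{n-1}^2}{\omega_n}.
\]
Since $|X|^2=|X^T|^2+u^2$, the corollary is the sum of these two equations.
\end{proof}

\end{document}
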